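\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Kt}{\widetilde{K}(n)}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\im}{im}

\title[Descent and Evenness for Infinite Loop Spaces]{On Descent and Evenness
for the Morava $K$-Theory of Infinite Loop Spaces}
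\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At an odd prime, we apply $K(n)_*\Oi$ to the $E(n)$-based Adams resolution of
an arbitrary spectrum $X$. We prove that the result is a resolution of
$K(n)_*\Oi X$ up to classes that die after two homology suspensions. It follows
that $K(n)_*\Oi X$ is concentrated in even degrees whenever $E(n)_*X$ is even
and Landweber exact, with no connectivity hypothesis. When $BP_*X$ is Landweber
exact we also determine the failure of descent: it consists of the Morava
$K$-theory of Eilenberg--Mac Lane spaces on groups taken from the
Adams--Novikov exact couple of $X$. In particular, we compute the algebra
$K(n)_*Q_0S^{-k}$ in these terms for all $n$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Morava $K$-theory of the zeroth space $\Oi X$
of a spectrum $X$ that may have cells in negative dimensions. Throughout, $p$
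is an odd prime and $n\geq1$.

One way to approach the homology of $\Oi X$ is to apply $\Oi$ to an Adams
resolution of $X$. Haugseng and Miller \cite{HM} do this in mod $2$ cohomology,
for connected $X$, and express the resulting $E_2$-term through the derived
functors of destabilization. These are large even for a sphere, where they
account for the Dyer--Lashof operations. Our first result is that at finite
height the corresponding higher terms come close to vanishing. Let $E$ be $BP$
or the Johnson--Wilson spectrum $E(n)$, and form the cochain complex
\begin{equation}\label{eq:complex}
0\to\Kt_*\Oi X\to\Kt_*\Oi(E\wedge X)\to\Kt_*\Oi(E\wedge E\wedge X)\to\cdots
\end{equation}
from the alternating sums of the coface maps. We prove that, \emph{for every
spectrum $X$, the cohomology of this complex is annihilated by the double
homology suspension} (Theorem~\ref{thm:descent}).

From this we deduce that \emph{$K(n)_*\Oi X$ is concentrated in even degrees
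whenever $E(n)_*X$ is even and Landweber exact} (Theorem~\ref{thm:even}). The
examples include $QS^{-2k}=\Omega^{2k}QS^0$ for every $k$. These spaces
therefore belong to the class whose Brown--Peterson cohomology is governed by
the theory of Ravenel, Wilson and Yagita \cite{RWY}, although their homotopy
groups are the stable stems.

The complex \eqref{eq:complex} is not exact in general, and when $BP_*X$ is
Landweber exact we say precisely how descent fails. Let
$X=X_0\leftarrow X_1\leftarrow\cdots$ be the Adams--Novikov tower, and put
\[ \Pi^s_kX=\im(\pi_kX_s\to\pi_kX_{s-1}),\qquad s\geq1. \]
These are the terms of the derived exact couple; $\Pi^s_kX$ surjects onto the
subgroup of $\pi_kX$ of filtration at least $s$. Theorem~\ref{thm:error}
places the even part of $K(n)_*\Oi_0X$ in an exact sequence of Hopf algebras.
One of the other terms is an algebraic functor of $BP_*X$, and the rest come
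from Eilenberg--Mac Lane spaces on the groups $\Pi^s_kX$. For spheres we obtain
an isomorphism of algebras
\begin{equation}\label{eq:spheres}
K(n)_*Q_0S^{-k}\cong \mathcal{F}\otimes
\bigotimes_{m=1}^{n}K(n)_*K(\Pi^{m+1}_{k+m}S^0,m),
\end{equation}
where $\mathcal{F}$ is polynomial if $k$ is even and exterior if $k$ is odd,
and the remaining factors are finite-dimensional.

The Morava $K$-theory of infinite loop spaces has been studied extensively.
Bousfield \cite{BoLambda} treated height one, and Hopkins, Ravenel and Wilson
\cite{HRW} treated finite Postnikov systems. Kuhn \cite{Kuhn} asked to what
extent $K(n)_*\Oi X$ is determined by stable information. He computed it, up to
extensions, when the telescopic homology of $X$ vanishes at all heights
$0<i<n$, a condition that excludes spheres once $n\geq2$. The closest earlier
work is that of Kashiwabara \cite{KaSphere,KaQX}, who used $BP$-resolutions to
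treat $QS^{2k}$ for $k\geq0$ and, more generally, connective spectra with even
cells. No error term appears in that range. Kashiwabara and Wilson \cite{KW}
did find Eilenberg--Mac Lane factors, in the spaces of $BP\langle q\rangle$. We
know of no earlier calculation of $K(n)_*QS^{-k}$ for $n\geq2$ and general
$k>0$.

To organize the proof we borrow the method of Goerss, Lannes and Morel
\cite{GLM}: passing to Dieudonn\'e modules replaces $K(n)_*\Oi$ by a homology
theory $B$. The negative spheres are recorded in the positive homotopy groups
of $B$, and the main work is to control these. Modulo $(p,v_1,\dots,v_n)$, the
spectrum $B$ looks like a wedge of $2^n-1$ spheres. In very negative degrees,
Kashiwabara's calculation shows that it has nothing in positive Adams--Novikov
filtration. We combine the two facts by a descending induction, similar to
those used for Castelnuovo--Mumford regularity, and obtain a vanishing theorem
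in all degrees. The form of Theorem~\ref{thm:descent} was suggested by
Faltings's almost purity theorem \cite{Faltings}.

We do not treat the prime $2$, at which $K(n)$ is not commutative and the
splitting of Hopf algebras recalled in \S\ref{subsec:hopf} is unavailable.

\subsection{Overview}
The homology theory $B$ is constructed in \S\ref{sec:dieu}, and its
$BP$-homology is analyzed in \S\ref{sec:BPB}. The vanishing theorem occupies
\S\ref{sec:vanishing}. We deduce the results above in \S\ref{sec:descent} and
turn to examples, including \eqref{eq:spheres}, in \S\ref{sec:examples}.

\subsection{Conventions}
Spectra are $p$-local. We set $v_n=1$ in $K(n)_*$ and regard Morava $K$-theory
as $\ZZ/2$-graded. Comodules are over $\Gamma=BP_*BP$, and $\bar\Gamma$ is the
cokernel of the unit. We write $\Sigma^dN$ for a shift in internal degree,
$N[i]$ for a homological shift, and
$\Ext^{s,j}(N)=\Ext^s_\Gamma(\Sigma^jBP_*,N)$.

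Put $v_0=p$ and $P_h=BP_*/(v_0,\dots,v_{h-1})$, so that $P_0=BP_*$ and
$P_\infty=\F$. Every comodule is a filtered colimit of finitely presented ones
\cite{Hovey}, and each of these has a finite \emph{Landweber filtration} whose
quotients are shifts of the $P_h$ with $h<\infty$ \cite{Landweber}. A
$BP_*$-module $N$ is \emph{Landweber exact} if $v_h$ acts injectively on
$N\otimes P_h$ for all $h$. Tensoring with $N$ is then exact on comodules.
Hence $\pi_*(Z\wedge Y)\cong BP_*Z\otimes_{BP_*}\pi_*Y$ whenever $Y$ is a
$BP$-module with Landweber exact homotopy.

\section{Dieudonn\'e Modules of Infinite Loop Spaces}\label{sec:dieu}

This section contains preliminary material. We recall some algebra in
\S\ref{subsec:hopf}, examine the bar spectral sequence in \S\ref{subsec:bar},
and record what is known for spheres and for $BP$ in \S\ref{subsec:known}. The
argument follows \cite{GLM}, which rests on work of Moore and Smith \cite{MS}.
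We supply the details because our Hopf algebras are graded only by parity.

\subsection{Hopf Algebras}\label{subsec:hopf}
By a \emph{Hopf algebra} we mean a $\ZZ/2$-graded commutative and cocommutative
Hopf algebra $H$ over $\F$. It is \emph{connected} if its coalgebra is
conilpotent. We write $PH$ and $QH$ for the primitives and indecomposables, and
$\Div(U)$ for the divided power algebra on an even vector space $U$.

\begin{thm}[{Bousfield \cite[Appendix A]{BoH}, Demazure--Gabriel
\cite[V.1.4]{DG}}]\label{thm:hopf}\
\begin{enumerate}
\item[(i)] Connected Hopf algebras form an abelian category. Each splits
naturally as $H^{\ev}\otimes\Lambda(W)$, where $H^{\ev}$ is even and $W$ is the
space of odd primitives.
\item[(ii)] There is an equivalence $D$ from even connected Hopf algebras to
modules over $\ZZ[F,V]/(FV-p)$ on which $V$ is locally nilpotent. The operators
$F$ and $V$ are induced by the Frobenius and Verschiebung of $H$. Moreover
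$\ker V=PH$ and $\operatorname{coker}F=QH$, and $\dim H=|DH|$ if $H$ is
finite-dimensional.
\end{enumerate}
\end{thm}

\begin{defn}
For a spectrum $X$, put
\[ \cH(X)=K(n)_*\Oi X,\qquad \cH_0(X)=K(n)_*\Oi_0X,\qquad
\cD(X)=D(\cH_0(X)^{\ev}), \]
where $\Oi_0X$ is the base component.
\end{defn}

The Hopf algebra $\cH_0(X)$ is connected, because the reduced diagonal of a
connected finite complex is nilpotent, and
$\cH(X)\cong\F[\pi_0X]\otimes\cH_0(X)$ naturally. We identify reduced homology
with the augmentation ideal. The homology suspension $\sigma$ induces a map
$Q\cH(X)\to P\cH_0(\Sigma X)$.

\subsection{The Bar Spectral Sequence}\label{subsec:bar}

\begin{propn}\label{prop:exact}\
\begin{enumerate}
\item[(i)] If $X\to Y\to Z$ is a cofibre sequence, then
$\cD(X)\to\cD(Y)\to\cD(Z)$ is exact.
\item[(ii)] Every odd primitive $w\in\cH_0(X)$ equals $\sigma y$ for some $y$
in the augmentation ideal of $\F[\pi_1X]\otimes\cH_0(\Sigma^{-1}X)^{\ev}$. If
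$w\neq0$, then $\sigma w\neq0$.
\end{enumerate}
\end{propn}

Suppose that a connected Hopf algebra $A$ carries a second grading by
$s\in\mathbb{N}$, which we call filtration. Then $D(A^{\ev})$ is graded as
well, and $V$ divides filtration by $p$. We call $A$ \emph{$r$-regular} if its
odd primitives lie in filtration at most $1$ and
$V\colon D(A^{\ev})_{ps}\to D(A^{\ev})_s$ is onto whenever $ps>r$.

\begin{lemma}\label{lem:regular}
Let $A=A^{\ev}\otimes\Lambda(W)$ be $r$-regular, with $r\geq2$. Let $d$ be an
odd differential on $A$ that lowers filtration by $r$ and is both a derivation
and a coderivation. Then $H(A,d)\cong A'\otimes\Lambda(W/U)$ for a subspace
$U\subseteq W$ and a Hopf subalgebra $A'\subseteq A^{\ev}$ that agrees with
$A^{\ev}$ in filtrations below $r$. Moreover, $H(A,d)$ is $(r+1)$-regular.
\end{lemma}

\begin{proof}
Let $\chi$ be the antipode and put $\partial=\mu(\chi\otimes d)\Delta$. Since
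$d$ is a derivation and a coderivation, $\partial$ kills decomposables and has
primitive values, and $d=\mu(1\otimes\partial)\Delta$. For reasons of
filtration $\partial$ kills $W$, so it is determined by a map $QA^{\ev}\to W$.
Let $U$ be its image, regraded so that $\partial$ preserves degrees. Then $U$
is even and lies in filtrations $r$ and $r+1$.

As $\Div(U)$ is the cofree connected cocommutative coalgebra on $U$, the map
$\partial$ lifts to a map of Hopf algebras $q\colon A^{\ev}\to\Div(U)$. The
module $D(\Div U)$ consists of one copy of $U_s$ in each filtration $p^is$, for
$s\in\{r,r+1\}$ and $i\geq0$, and $V$ identifies consecutive copies. By the
definition of $U$, the map $D(q)$ is onto in filtrations $r$ and $r+1$. By
$r$-regularity it is then onto in all filtrations.

Hence $q$ is surjective, and $A^{\ev}$ is an injective $\Div(U)$-comodule. Let
$A'$ be the Hopf kernel of $q$. The complex $(A,d)$ is obtained by cotensoring
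$A^{\ev}$ with the Koszul resolution $\Div(U)\otimes\Lambda(U)$ of $\F$ and
then tensoring with $\Lambda(W/U)$. Its homology is therefore
$A'\otimes\Lambda(W/U)$. Finally, the kernel of $V$ on $D(\Div U)$ lies in
filtration at most $r+1$. The snake lemma shows that
$V\colon D(A')_{ps}\to D(A')_s$ is onto for $ps>r+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $Y'\subseteq\Oi Y$ be the union of the components in the image of
$\pi_0X$. The homotopy orbit space of $\Oi X$ acting on $Y'$ is $\Oi_0Z$. The
bar filtration gives a convergent spectral sequence of connected Hopf algebras
\[ E^2=\Tor^{\cH(X)}(\F,K(n)_*Y')\Longrightarrow\cH_0(Z); \]
see \cite{RW2,KW}. Let $N$ and $N'$ be the Hopf kernel and cokernel of
$\cH(X)\to K(n)_*Y'$. These Hopf algebras are faithfully flat over their Hopf
subalgebras, so $E^2\cong N'\otimes\Tor^N(\F,\F)$, with $N'$ in filtration $0$.

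We claim that $E^2$ is $2$-regular. The exterior factor of $N$ contributes a
divided power algebra on even classes of filtration $1$. The even factor of
$N$, including its group-like part, is a filtered union of finitely generated
Hopf algebras. Each of these has a completion at the augmentation ideal of the
form $\F[[x_i,y_j]]/(y_j^{p^{e_j}})$ \cite[III.3.6]{DG}. Its Ext algebra is
thus exterior on classes of filtration $1$, tensored with a polynomial algebra
on classes of filtration $2$. Dually, the odd primitives of its Tor lie in
filtration $1$, and the Verschiebung is onto on the even part. Both properties
pass to filtered colimits, and the claim follows.

By Lemma~\ref{lem:regular}, every $E^r$ is $r$-regular, and $(E^r)^{\ev}$ is
independent of $r$ in filtrations $0$ and $1$. In filtration $0$ this says that
$(N')^{\ev}$ injects into $\cH_0(Z)$, which is (i).

Now take $Y=0$. Then $E^2_1=Q\cH(X)$, with the parity reversed, and the edge
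map is $\sigma$. The classes of even total degree in $E^2_1$ are never hit, so
$\sigma$ is injective on odd indecomposables. Every odd class of $E^\infty$
lies in the ideal generated by the odd classes of filtration $1$. By induction
on filtration, the odd indecomposables of $\cH_0(\Sigma X)$ are therefore
suspensions. Odd primitives and odd indecomposables agree, so this proves (ii).
\end{proof}

The functor $\cD$ also preserves filtered colimits, so Adams's representability
theorem \cite{Adams} gives the following.

\begin{cor}
There is a spectrum $B$, with self-maps $F$ and $V$, and a natural isomorphism
of Dieudonn\'e modules $\cD(X)\cong\pi_0(B\wedge X)$.
\end{cor}

The groups $\cD(X)$ are $p$-power torsion, since $p=FV$.

\subsection{Positive Spheres and the Spaces of $BP$}\label{subsec:known}

\begin{lemma}\label{lem:poly}
Suppose that $\pi_0X$ is torsion-free, that $\pi_{-1}X=0$, and that $\cH_0(X)$
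is polynomial on even generators. Then $\cD(\Sigma X)=0$, the operator $V$ is
onto on $\cD(\Sigma^2X)$, and $\sigma^2$ maps $Q\cH(X)$ isomorphically onto the
kernel of $V$.
\end{lemma}

\begin{proof}
The bar spectral sequence for $\cH_0(\Sigma X)$ has $E^2=\Lambda(\sigma
Q\cH(X))$, which is generated in filtration $1$. So it collapses, and
$\cH(\Sigma X)$ is this exterior algebra. The next bar spectral sequence has
$E^2=\Div(\sigma^2Q\cH(X))$, which is even, so it collapses too. The
Verschiebung of this associated graded is onto, and its primitives lie in
filtration $1$. The same therefore holds for $\cH_0(\Sigma^2X)$.
\end{proof}

The hypotheses hold for $\Sigma^{2k}BP$, for all $k\in\ZZ$, by Ravenel and
Wilson \cite{RW1}. They hold for $S^{2k}$, $k\geq1$, by Kashiwabara
\cite{KaSphere}; see also \cite{Strickland}. Attaching cells, we deduce:

\begin{cor}\label{cor:cells}
If all cells of $X$ have odd dimension at least $3$, then $\cD(X)=0$. The
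operator $V$ is onto on $\cD(S^{2k})$ for $k\geq2$.
\end{cor}

\section{The $BP$-Homology of $B$}\label{sec:BPB}

Let $M=BP_*B$, so that $M_j=\cD(\Sigma^{-j}BP)$. By Lemma~\ref{lem:poly}, $M$
is even and there is an exact sequence of $BP_*$-modules
\begin{equation}\label{eq:MV}
0\to\Sigma^{-2}R\to M\xrightarrow{V}M\to0,\qquad
R_{2j}=Q\cH(\Sigma^{-2j}BP).
\end{equation}
We shall need the following description of $M$. Here $\Tor_{s,j}$ has
homological degree $s$ and internal degree $j$.

\begin{thm}\label{thm:M}\
\begin{enumerate}
\item[(i)] $\Tor^{BP_*}_{s,j}(M,\Zp)$ vanishes unless $(s,j)=(m-1,-2m)$ with
$1\leq m\leq n$. In that case it is a group $L_m\cong(\ZZ/p^\infty)^{\binom
nm}$.
\item[(ii)] $\Tor^{BP_*}_{s,j}(M,P_{n+1})=0$ for $j<-2n$.
\item[(iii)] If $A$ is a $p$-torsion abelian group and $1\leq m\leq n$, then
$K(n)_*K(A,m)$ is even, with Dieudonn\'e module $\Tor^{\ZZ}_1(L_m,A)$.
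\end{enumerate}
\end{thm}

We begin with $R$. The Koszul complex used below is a deformation of the one
that occurs for ordinary homology in \cite{RW1}; compare also \cite{Goerss}.

\begin{lemma}\label{lem:R}
For $n<h\leq\infty$ we have $\Tor^{BP_*}(R,P_h)\cong
P_h\otimes\Lambda(e_0,\dots,e_{n-1})$. Here $e_0$ has bidegree $(1,0)$ and the
other $e_i$ have bidegree $(1,-2)$.
\end{lemma}

\begin{proof}
By \cite[\S4]{RW1}, the Hopf ring formed by the $\cH(\Sigma^{2k}BP)$ is
generated over the group ring of $BP_*$ by the image of
$K(n)_*\mathbb{CP}^\infty$. It is subject only to the relation that compares
the two formal group laws. On indecomposables this says that $R$ is the
universal $BP_*/p$-algebra carrying a homomorphism from the Honda law, with
$[p](x)=x^{p^n}$, to the universal $p$-typical law $G$. By Cartier theory such
homomorphisms are exactly the series $b(x)=\sum^G_{i\geq0}b_ix^{p^i}$ with
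$[p]_G(b(x))=b(x^{p^n})$. Thus
\[ R=(BP_*/p)[b_0,b_1,\dots]/(r_1,r_2,\dots),\qquad
[p]_G(b(x))-_Gb(x^{p^n})=\sum\nolimits^G_{i\geq1}r_ix^{p^i}, \]
and all the $b_i$ and $r_i$ have degree $-2$.

We check that the $r_i$ form a regular sequence. Give $b_i$ weight $p^i$ and
the $v_j$ weight $0$. Then $r_i$ is a polynomial in $v_1,\dots,v_i$ and
$b_0,\dots,b_{i-1}$. It equals $r_i'$ plus terms of lower weight, where $r_i'$
has weight $p^i$ and is defined by $[p]_G(b(x))=\sum^Gr'_ix^{p^i}$.

At a field-valued point where $G$ has height $a$ and $b(x)$ has order $p^c$,
the series $[p]_G(b(x))$ has order $p^{a+c}$. So the common zeros of
$r'_1,\dots,r'_l$ form the union of the linear subspaces
\[ v_1=\dots=v_{a-1}=b_0=\dots=b_{c-1}=0,\qquad a+c=l+1,\quad a\geq1. \]
Each has codimension $l$. The $r'_i$ are homogeneous for the positive grading
$4\cdot\text{weight}+\text{degree}$, so they form a regular sequence. Filtering
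the Koszul complex by this grading, we see that the Koszul complex of the $r_i$
is acyclic as well. Hence the Koszul complex of $p,r_1,r_2,\dots$ over
$BP_*[b_0,b_1,\dots]$ is a free $BP_*$-resolution of $R$.

Over $P_h$ the series $[p]_G(x)$ has order at least $p^{n+1}$. It follows that
$r_1,\dots,r_{n-1}$ vanish there, and that $r_{n+i}$ is $-b_i$ plus a
polynomial in $b_0,\dots,b_{i-1}$. So the $r_{n+i}$ are polynomial generators
of $P_h[b_0,b_1,\dots]$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
The operator $V$ is locally nilpotent on $\Tor(M,P_h)$, and by \eqref{eq:MV}
its kernel is a quotient of $\Tor(\Sigma^{-2}R,P_h)$. So $\Tor(M,P_h)$ vanishes
in every bidegree in which the latter does. With Lemma~\ref{lem:R} this gives
(ii). It also shows that $N_{s,j}=\Tor_{s,j}(M,\F)$ vanishes unless
$j+2s\in\{0,-2\}$.

In the K\"unneth spectral sequence $N_{s,j}\Rightarrow H_{s+j}(B;\F)$
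\cite[IV.4]{EKMM}, the differential $d^r$ lowers $j+2s$ by $r+1\geq3$, so the
spectral sequence collapses. Ravenel and Wilson \cite{RW2} show that
$K(n)_*K(\ZZ/p,m)$ is even, of dimension $p^{\binom nm}$, for $m\geq1$. Thus
$H_{-m}(B;\F)=\cD(\Sigma^mH\F)$ has dimension $\binom nm$ for $1\leq m\leq n$
and vanishes otherwise. In particular $N$ is finite.

If $j+2s=-2$, the cokernel of $V$ on $N_{s,j}$ embeds in
$\Tor_{s-1,j}(\Sigma^{-2}R,\F)=0$. Since $V$ is nilpotent, $N_{s,j}=0$. So $N$
is concentrated in the bidegrees $(m,-2m)$ with $1\leq m\leq n$, where it has
dimension $\binom nm$. The groups $\Tor(M,\Zp)$ are $p$-power torsion, and (i)
now follows from the universal coefficient theorem.

For (iii), evenness follows from \cite{RW2} by passing to colimits. By (i),
$\Tor^{BP_*}(M,A)$ is the sum of the groups $\Tor^{\ZZ}_1(L_m,A)$, placed in
the bidegrees $(m,-2m)$. The K\"unneth spectral sequence for
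$\pi_*(B\wedge HA)$ therefore collapses, and it is compatible with $F$ and $V$.
\end{proof}

\section{A Vanishing Theorem}\label{sec:vanishing}

In this section we prove the result on which the rest of the paper depends: in
positive Adams--Novikov filtration, $B$ cannot be distinguished from a wedge of
$2^n-1$ spheres. The comparison map shifts filtration, which is most easily
expressed with synthetic spectra. We recall these and state the theorem in
\S\ref{subsec:syn}, construct the map in \S\ref{subsec:map}, and carry out the
induction in \S\ref{subsec:induction}.

\subsection{Synthetic Spectra}\label{subsec:syn}
We use the following properties of the $p$-local $BP$-synthetic spectra of
Pstr\k{a}gowski \cite[\S\S1 and 4]{Pst}.

\begin{enumerate}
\item They form a presentably symmetric monoidal stable $\infty$-category. It
receives a lax symmetric monoidal functor $\nu$ from spectra, which preserves
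sums and those cofibre sequences that are short exact in $BP$-homology. The
spheres $S^{k,s}=\Sigma^{-s}\nu S^{k+s}$ are compact and invertible. They
define groups $\pi_{k,s}$ and shifts $\Sigma^{k,s}$, with
$\Sigma=\Sigma^{1,-1}$ and $\nu\Sigma^kX\simeq\Sigma^{k,0}\nu X$.

\item There is a $t$-structure, compatible with filtered colimits, whose heart
is the category of comodules. Its connective part contains every $\nu X$, and
is generated under colimits by the $\nu Z$ with $Z$ finite and $BP_*Z$ free.
Such a $Z$ has free homology, so a minimal cell structure presents $\nu Z$ as a
finite extension of spheres $S^{k,0}$.

\item There is a map $\tau\colon\Sigma^{0,-1}Y\to Y$, whose cofibre we denote
by $\overline{Y}$. The object $\overline{\nu X}$ is the comodule $BP_*X$ in the
heart. Modules over $\overline{S^{0,0}}$ form Hovey's stable category of
comodules \cite{Hovey}, whose bounded objects form the bounded derived
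category. We have $\pi_{k,s}\overline Y=\Ext^{s,k+s}(\overline Y)$, and an
exact sequence
\begin{equation}\label{eq:LES}
\pi_{k+1,s-1}\overline Y\to\pi_{k,s+1}Y\xrightarrow{\tau}\pi_{k,s}Y\to
\pi_{k,s}\overline Y\to\pi_{k-1,s+2}Y.
\end{equation}

\item Inverting $\tau$ is a symmetric monoidal functor to spectra. It takes
$\nu X$ to $X$, and $\pi_k(\tau^{-1}Y)$ is the colimit of the $\pi_{k,s}Y$
along $\tau$. We have $\pi_{k,s}\nu X=\pi_kX$ for $s\leq0$. If $X$ is a
$BP$-module, then $\pi_{k,s}\nu X=0$ for $s>0$.
\end{enumerate}

Let $I$ be the fibre of $S^0\to BP$, so that $X_s=I^{\wedge s}\wedge X$. All
cells of $I$ have odd dimension at least $3$. Apply $\nu$ to the cofibre
sequences $X_s\to BP\wedge X_s\to\Sigma X_{s+1}$. Using (4) and induction on
$s$, we obtain
\begin{equation}\label{eq:Pi}
\pi_{k,s}\nu X\cong\Pi^s_kX\qquad(s\geq1).
\end{equation}
These are torsion groups, since $X_s\to X_{s-1}$ is rationally null.

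Write $SL_m$ for the Moore spectrum of $L_m$, and put
\[ T_m=\Sigma^{m-1}\nu(\Sigma^{-2m}SL_m)=\Sigma^{-m-1,1-m}\nu(SL_m),\qquad
T=\bigoplus_{m=1}^nT_m. \]
The operators $F$ and $V$ on $L_m$ induce self-maps of $T_m$. A free resolution
of $L_m$ gives an exact sequence, compatible with these maps,
\begin{multline}\label{eq:UCT}
0\to L_m\otimes\pi_{k+m+1,s+m-1}\nu X\to\pi_{k,s}(T_m\otimes\nu X)\\
\to\Tor^{\ZZ}_1(L_m,\pi_{k+m,s+m}\nu X)\to0.
\end{multline}

\begin{thm}\label{thm:vanishing}
There is a map $\theta\colon\nu B\to T$, commuting with $F$ and $V$ up to
homotopy, whose fibre $C$ has the following properties:
\begin{enumerate}
\item[(i)] $C\otimes P_h=0$ for $n<h<\infty$.
\item[(ii)] $\pi_{k,s}(C\otimes Y)=0$ for all $k$, all $s>0$, and all
connective $Y$.
\end{enumerate}
Consequently, for every spectrum $X$ and every $s>0$ there is a natural
isomorphism of Dieudonn\'e modules
\[ \pi_{k,s}(\nu B\otimes\nu X)\cong
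\bigoplus_{m=1}^n\Tor^{\ZZ}_1(L_m,\Pi^{s+m}_{k+m}X). \]
\end{thm}

The last assertion follows from (ii), \eqref{eq:Pi} and \eqref{eq:UCT}, because
the tensor product of a divisible group and a torsion group is zero.

\subsection{The Comparison Map}\label{subsec:map}

\begin{lemma}\label{lem:map}
Reducing modulo $\tau$ and applying $\Tor^{BP_*}_{m-1,-2m}(-,\Zp)$ gives a
bijection $[\nu B,T_m]\to\End(L_m)$.
\end{lemma}

\begin{proof}
Let $N$ be a bounded below $BP_*$-module whose underlying groups are divisible.
It is the limit of its truncations by degree. By Theorem~\ref{thm:M}(i), the
degree-preserving complex $R\Hom_{BP_*}(M,N)$ therefore has a finite filtration
with quotients $\Hom(L_l,N_{-2l})$ in cohomological degree $l-1$. If $N$ is a
comodule, its cobar resolution then shows that $\Ext^a_\Gamma(M,N)$ is built
from subquotients of the groups
\[ \Hom\bigl(L_l,(\bar\Gamma^{\otimes i}\otimes N)_{-2l}\bigr),\qquad
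l-1+i=a. \]

By \eqref{eq:Pi} and \eqref{eq:UCT}, for each $k$ the group $\pi_{k,s}T_m$
vanishes for large $s$. Hence $T_m$ is the limit of the tower of its reductions
modulo powers of $\tau$. The layers of this tower are
\[ \Sigma^{0,-r}\overline{T_m}=N[m-1+r],\qquad
N=\Sigma^{-2m-r}BP_*\otimes L_m,\quad r\geq0. \]
The spectrum of maps from $\nu B$ to this layer has
$\pi_e=\Ext_\Gamma^{m-1+r-e}(M,N)$. Since $\bar\Gamma$ vanishes below degree
$4$, a pair $(l,i)$ can contribute to $\pi_e$ only if
\[ e=r+(m-l)-i\qquad\text{and}\qquad 4i\leq r+2(m-l). \]
These conditions imply $e\geq i+r/2$. So the connectivity of these mapping
spectra tends to infinity with $r$, and the only contribution with $e\leq0$ is
the one with $r=i=0$ and $l=m$. That contribution is $\End(L_m)$, with $e=0$.
It is the initial quotient in each of the filtrations used, so it is not hit by
a differential, and the projection onto it is the map in the statement.
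\end{proof}

Let $\theta$ be the map whose components correspond to the identity maps of the
$L_m$. By the lemma, it commutes with $F$ and $V$. Let $C$ be its fibre.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}(i)]
The object $\overline C$ is the fibre of a map
\[ M\to\bigoplus_m\Sigma^{-2m}BP_*\otimes L_m[m-1], \]
so it is bounded. By Theorem~\ref{thm:M}(i) this map becomes an equivalence
after applying $-\otimes^{\mathbb L}_{BP_*}\Zp$.

Now $C\otimes P_{n+1}$ is obtained from $\overline C$ by finitely many cones,
so it too is bounded. Its underlying complex is $\overline
C\otimes^{\mathbb L}_{BP_*}P_{n+1}$. The homology of this complex is bounded
below in internal degree, by Theorem~\ref{thm:M}(ii), and its derived tensor
product with $\F$ over $P_{n+1}$ vanishes. The graded Nakayama lemma, applied
to the lowest homology module, shows that it is acyclic. Hence $C\otimes
P_{n+1}=0$. Taking further cones gives the result for larger $h$.
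\end{proof}

\subsection{The Descending Induction}\label{subsec:induction}
We first restate what is known about positive spheres.

\begin{lemma}\label{lem:negative}\
\begin{enumerate}
\item[(i)] If $j\leq-4$ is even, then $\Ext^{0,j}(M)=\cD(S^{-j})$ and
$\Ext^{s,j}(M)=0$ for $s>0$.
\item[(ii)] For each $k$, the group $\pi_{k,s}C$ vanishes for large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $J_s=(\Sigma I)^{\wedge s}$ has cells in even nonnegative
dimensions. For $j$ as in (i), Corollary~\ref{cor:cells} gives
$\pi_{j\pm1}(B\wedge J_s)=0$. Hence the sequences
\[ 0\to\pi_j(B\wedge J_s)\to\pi_j(B\wedge BP\wedge J_s)\to
\pi_j(B\wedge J_{s+1})\to0 \]
are exact. The middle terms form the cobar complex of $M$ in degree $j$, which
proves (i).

If $s$ is large and $s-k$ is odd, the same corollary gives
$\pi_k(B\wedge I^{\wedge s})=0$. So for every large $s$, one of the two groups
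in the definition of $\Pi^s_kB$ is zero. Thus $\pi_{k,s}\nu B=0$ for large $s$.
We have already seen the corresponding fact for $T$, and (ii) follows.
\end{proof}

The next proposition extends the vanishing from very negative internal degrees
to all of them.

\begin{propn}\label{prop:induction}
$\Ext^{s,j}(\overline C)=0$ for all $s>0$ and all $j$.
\end{propn}

\begin{proof}
Since $\theta$ commutes with $V$, we may extend $V$ to a self-map of $C$. Let
$C'$ be its fibre. The operator $V$ is onto on $M$, and also on each $L_m$
because $VF=p$. So there is a fibre sequence
\[ \overline{C'}\to\ker(V|M)\to
\bigoplus_m\Sigma^{-2m}BP_*\otimes\ker(V|L_m)[m-1]. \]
Put $G_h^{s,j}=\Ext^{s,j}(C'\otimes P_h)$, so that
$G_0^{s,j}=\Ext^{s,j}(\overline{C'})$. We know three things about these groups.
\begin{enumerate}
\item[(a)] $G_{n+1}=0$, by Theorem~\ref{thm:vanishing}(i).
\item[(b)] $G_0$ is killed by $p^2$, because $p$ kills both kernels above.
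\item[(c)] $G_0^{s,j}=0$ for $s>0$ and $j<-2n-2$.
\end{enumerate}
To see (c), note that the right-hand term of the fibre sequence has no Ext in
these internal degrees. Also $\Ext^{s,j}(\ker(V|M))=0$ there for $s>0$. This
follows from Lemma~\ref{lem:negative}(i), together with the surjectivity of $V$
on $\cD(S^{-j})$ from Corollary~\ref{cor:cells}.

Write $d=2p^h-2$. The comodules $P_h$ give exact sequences
\[ G_h^{s,j-d}\xrightarrow{v_h}G_h^{s,j}\to G_{h+1}^{s,j}\to G_h^{s+1,j-d}. \]
By ascending induction on $h$, statement (c) holds for every $G_h$.

We now show by descending induction on $h$, starting from (a), that
$G_h^{s,j}=0$ for all $s>0$ and all $j$. If this holds for $h+1$, then
$v_h\colon G_h^{s,j-d}\to G_h^{s,j}$ is onto for $s>0$. When $h\geq1$ we have
$d>0$, so every element of $G_h^{s,j}$ comes from an internal degree in which
(c) applies, and is therefore zero. When $h=0$ the group is $p$-divisible, and
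so it vanishes by (b).

It follows that $V$ is injective on $\Ext^{s,j}(\overline C)$ for $s>0$. But
$V$ is locally nilpotent on $M$ and on the $L_m$. It is therefore locally
nilpotent on $\Ext(M)$ and on $\Ext(\overline T)$, and hence on
$\Ext(\overline C)$. So $\Ext^{s,j}(\overline C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}(ii)]
By Proposition~\ref{prop:induction} and \eqref{eq:LES}, the map
$\tau\colon\pi_{k,s+1}C\to\pi_{k,s}C$ is onto for $s>0$.
Lemma~\ref{lem:negative}(ii) then shows that $\pi_{k,s}C=0$ for $s>0$.

The class of $Y$ for which $\pi_{k,s}(C\otimes Y)$ vanishes for all $s>0$ thus
contains every $S^{k,0}$. It is closed under sums and extensions. It is also
closed under cofibres, since $\pi_{k,s}\Sigma Y=\pi_{k-1,s+1}Y$. Hence it is
closed under colimits, and by (2) it contains every connective object.
\end{proof}

\section{Descent and Evenness}\label{sec:descent}

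We now return to infinite loop spaces and prove the theorems announced in the
introduction.

\subsection{Descent up to Double Suspension}

\begin{thm}\label{thm:descent}
Let $E$ be $BP$ or $E(n)$, and let $X$ be any spectrum. If $x$ is a cocycle of
the complex \eqref{eq:complex} for $X$, then $\sigma^2x$ is a coboundary in the
complex for $\Sigma^2X$. In particular, $\sigma^2$ annihilates the kernel of
$K(n)_*\Oi X\to K(n)_*\Oi(E\wedge X)$.
\end{thm}

The vanishing theorem enters through a lifting property. In its application the
spectrum $Z$ will have cells in arbitrarily negative dimensions, so negative
spheres are needed here even when $X$ is highly connected.

\begin{propn}\label{prop:lift}
Let $g\colon Z\to S^0$ be a map from a finite spectrum that is surjective in
$E(n)$-homology. Then $K(n)_*\Oi\Sigma^2Z\to K(n)_*QS^2$ is surjective.
\end{propn}

\begin{proof}
The Hopf algebra $K(n)_*QS^2$ is even and connected. So it is enough to show
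that $\pi_{-2}(B\wedge Z)\to\pi_{-2}B=\pi_{-2,0}\nu B$ is onto. Let
$u\colon S^{0,0}\to Y$ be the cofibre of $\nu g$. It suffices to show that
$u$ induces the zero map $\pi_{-2,0}\nu B\to\pi_{-2,0}(\nu B\otimes Y)$.

The object $Y$ is connective, and its zeroth homotopy object is the cokernel of
$BP_*g$. This is a finitely presented comodule whose tensor product with
$E(n)_*$ is zero. Its Landweber filtration therefore involves only the $P_h$
with $h>n$. By Theorem~\ref{thm:vanishing}(i) we have $C\otimes Y\simeq
C\otimes Y_{\geq1}$. Since $Y_{\geq1}$ is the suspension of a connective
object, Theorem~\ref{thm:vanishing}(ii) gives $\pi_{-2,0}(C\otimes Y)=0$. Thus
$\pi_{-2,0}(\nu B\otimes Y)$ injects into $\pi_{-2,0}(T\otimes Y)$.

It remains to see that $u$ induces zero on $\pi_{-2,0}T$. We have
$\Pi^s_kS^0=0$ for $k<3s$, so \eqref{eq:UCT} gives $\pi_{-2,0}T=L_1$, which is
divisible. On the other hand $g$ is rationally surjective, so a power of $p$
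factors through $g$, and this power of $p$ kills $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The natural maps $\Oi Z\wedge\Oi Y\to\Oi(Z\wedge Y)$ induce pairings $\circ$ in
reduced Morava $K$-theory. If $b\in\Kt_*QS^2$ is the class of the bottom cell,
then $b\circ x=\sigma^2x$.

Write $E$ as the filtered union of its finite subspectra $E_\alpha$ containing
the unit. The complex \eqref{eq:complex} is the colimit of the complexes
\[ \mathcal{C}_\alpha^s(X)=\Kt_*\Oi(E_\alpha^{\wedge(s+1)}\wedge X),
\qquad s\geq-1. \]
So it suffices to show that $\sigma^2\colon\mathcal C_\alpha(X)\to\mathcal
C_\alpha(\Sigma^2X)$ is chain homotopic to zero.

Let $Z$ be the Spanier--Whitehead dual of $E_\alpha$, and let $g\colon Z\to
S^0$ be the dual of the unit. The composite $E_\alpha\to E\to E(n)$ is an
element of $E(n)_0Z$ that $g$ sends to $1$. By Proposition~\ref{prop:lift}, the
class $b$ lifts to some $\beta\in\Kt_*\Oi\Sigma^2Z$. For $s\geq0$ define
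\[ h\colon\mathcal C_\alpha^s(X)\to\mathcal C_\alpha^{s-1}(\Sigma^2X),\qquad
h(x)=\epsilon_*(\beta\circ x), \]
where $\epsilon$ evaluates $Z$ on the first factor $E_\alpha$, and put $h=0$ in
degree $-1$. The coface $d^0$ inserts the unit in the first position, so
$hd^0(x)=b\circ x=\sigma^2x$. By naturality, $hd^i=d^{i-1}h$ for $i\geq1$.
Hence $hd+dh=\sigma^2$.
\end{proof}

\begin{remark}
Nothing of this kind holds for the resolution studied in \cite{HM}. The kernel
of $H_*(QS^1;\mathbb F_2)\to H_*(K(\ZZ/2,1);\mathbb F_2)$ contains the
Dyer--Lashof class $Q^i\iota$ for $i\geq1$, and this class survives $i-1$
suspensions.
\end{remark}

\subsection{Evenness}

\begin{thm}\label{thm:even}
If $E(n)_*X$ is Landweber exact and concentrated in even degrees, then
$K(n)_*\Oi X$ is concentrated in even degrees.
\end{thm}

\begin{proof}
Put $Y=E(n)\wedge\Sigma^{-1}X$. Then $\pi_0Y=0$, and
\[ \cD(Y)=\bigl(M\otimes_{BP_*}E(n)_*X\bigr)_1=0 \]
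since $M$ is even. So the map of Hopf algebras
$\F[\pi_1X]\otimes\cH_0(\Sigma^{-1}X)^{\ev}\to\cH(Y)$ is trivial.

Let $w\in\cH_0(X)$ be an odd primitive, and write $w=\sigma y$ as in
Proposition~\ref{prop:exact}(ii). Then $y$ maps to zero in $\cH(Y)$, so
Theorem~\ref{thm:descent} gives $\sigma w=\sigma^2y=0$. Hence $w=0$, and
$\cH(X)$ is even by Theorem~\ref{thm:hopf}(i).
\end{proof}

\subsection{The Failure of Descent}
Let $\cU(X)$ be the equalizer, in Hopf algebras, of the two maps
\[ \cH_0(BP\wedge X)^{\ev}\rightrightarrows\cH_0(BP\wedge BP\wedge X)^{\ev}. \]
Its Dieudonn\'e module is $\Ext^{0,0}(BP_*(B\wedge X))$. When $BP_*X$ is
Landweber exact this equals $\Ext^{0,0}(M\otimes_{BP_*}BP_*X)$, so that
$\cU(X)$ depends only on the comodule $BP_*X$.

\begin{thm}\label{thm:error}
Let $X$ be a spectrum for which $BP_*X$ is Landweber exact. There is a natural
exact sequence of Hopf algebras
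\begin{multline*}
\F\to\bigotimes_{m=1}^nK(n)_*K(\Pi^{m+1}_mX,m)\to(K(n)_*\Oi_0X)^{\ev}\to\cU(X)\\
\to\bigotimes_{m=1}^nK(n)_*K(\Pi^{m+2}_{m-1}X,m)
\to\bigotimes_{m=1}^nK(n)_*K(\Pi^{m+1}_{m-1}X,m),
\end{multline*}
in which the last map is induced by the maps of the Adams--Novikov tower.
\end{thm}

\begin{proof}
Put $Y=\nu B\otimes\nu X$. By Landweber exactness, the tensor product of $P_h$
with $\nu X$ lies in the heart for every finite $h$. The comodule $M$ is built
from the $P_h$ by extensions and filtered colimits. So $\overline Y$ lies in
the heart too, and it equals $M\otimes_{BP_*}BP_*X=BP_*(B\wedge X)$.

Thus $\pi_{k,s}\overline Y=0$ for $s<0$, and $\pi_{0,0}\overline Y=D\cU(X)$. By
\eqref{eq:LES} we get $\pi_{0,0}Y=\pi_0(B\wedge X)=\cD(X)$, together with an
exact sequence of Dieudonn\'e modules
\[ 0\to\pi_{0,1}Y\to\cD(X)\to D\cU(X)\to\pi_{-1,2}Y\xrightarrow{\tau}
\pi_{-1,1}Y. \]
The three remaining terms are identified by Theorems~\ref{thm:vanishing} and
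\ref{thm:M}(iii).
\end{proof}

If $X$ is connective, all the groups $\Pi$ in the theorem vanish, and we
recover the descent found by Kashiwabara for connective spectra with even
cells.

\section{Examples}\label{sec:examples}

\subsection{Spectra with Even Cells}
For these spectra Theorem~\ref{thm:error} determines the algebra structure.

\begin{cor}\label{cor:evencells}
Let $X$ be bounded below, with $H_*(X;\Zp)$ free and concentrated in even
degrees.
\begin{enumerate}
\item[(i)] $K(n)_*\Oi_0X$ is a polynomial algebra, on even generators, over its
Hopf subalgebra $\bigotimes_{m=1}^nK(n)_*K(\Pi^{m+1}_mX,m)$.
\item[(ii)] As a Hopf algebra, $K(n)_*\Oi_0\Sigma^{-1}X$ is the tensor product
of an exterior algebra on odd primitives and
$\bigotimes_{m=1}^nK(n)_*K(\Pi^{m+1}_{m+1}X,m)$.
\end{enumerate}
\end{cor}

\begin{proof}
The module $BP_*X$ is free and even. So $\cU(\Sigma^{-1}X)$ is trivial, and
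(ii) follows from Theorems~\ref{thm:error} and \ref{thm:hopf}(i).

For (i), the Hopf algebra $\cH_0(X)$ is even by Theorem~\ref{thm:even}. Its
quotient by the stated subalgebra has a Dieudonn\'e module $N$ that embeds in
$\cD(BP\wedge X)$. Now $BP\wedge X$ is a wedge of even suspensions of $BP$, so
$\cH_0(BP\wedge X)$ is polynomial. Its augmentation ideal is a free module over
the principal ideal domain $\F[F]$, and hence so is its submodule of
primitives.

Filter $N$ by the kernels of the powers of $V$. Each successive quotient embeds
in these primitives by a power of $V$, and is therefore free over $\F[F]$. It
is thus the Dieudonn\'e module of the ring of functions on a product of
additive groups. A torsor under such a group over an affine scheme is trivial.
So each step of the corresponding filtration of $\cH_0(X)$ is a polynomial
extension of the preceding one.
\end{proof}

\subsection{Negative Spheres}
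Applying Corollary~\ref{cor:evencells} to even spheres proves
\eqref{eq:spheres}. The groups $\Pi^{m+1}_{k+m}S^0$ are finite, so the
Eilenberg--Mac Lane factors have total dimension
\[ \prod_{m=1}^n\bigl|\Pi^{m+1}_{k+m}S^0\bigr|^{\binom nm}. \]
The algebra $\mathcal F$ has countably many generators, and for $k>0$ there are
infinitely many. Indeed, Kuhn \cite{Kuhn} shows that $K(n)_*QS^{-k}$ contains
the homology of the extended powers of $S^{-k}$ as a subalgebra. By the Thom
isomorphism this subalgebra has infinite transcendence degree if $k$ is even,
and infinite dimension if $k$ is odd.

In filtration $2i+\varepsilon\geq2$, with $\varepsilon\in\{0,1\}$, the
Adams--Novikov $E_2$-term of the sphere begins in the stem of
$\alpha_1^{\varepsilon}\beta_1^i$ \cite{Ravenel}. So there are no
Eilenberg--Mac Lane factors for $k<2p^2-2p-3$. At $k=2p^2-2p-3$ the class
$\beta_1$ contributes a copy of $K(n)_*B\ZZ/p$, for every $n$. The first such
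factor with $k$ even comes from $\alpha_1\beta_1$ and occurs at $k=2p^2-6$.
Kashiwabara's embedding of $K(n)_*Q_0S^{2j}$ in $K(n)_*\Oi\Sigma^{2j}BP$
therefore persists exactly until $2j=6-2p^2$, where it first fails.

\subsection{Further Spaces with Even Morava $K$-Theory}
Corollary~\ref{cor:evencells} applies to the Madsen--Tillmann spectra
$MTSO(2d)$, whose cells at an odd prime are even and begin in dimension $-2d$.

Theorem~\ref{thm:even} also applies to $\mathit{tmf}$. The ring
$MU_*\mathit{tmf}$ is an even polynomial ring classifying Weierstrass cubics
with a coordinate \cite{Mathew}. The elements $p,v_1,v_2$ cut out the cuspidal
locus, so they form a regular sequence, and each remaining $v_h$ is nilpotent
modulo them. Hence $E(n)_*\mathit{tmf}$ is even and Landweber exact for every
$n$.

Ravenel, Wilson and Yagita \cite{RWY} show that a space of finite type whose
Morava $K$-theories are all even has $p$-complete Brown--Peterson cohomology
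that is even and Landweber flat. We conclude:

\begin{cor}
Let $p$ be odd, let $k\in\ZZ$ and let $d\geq1$. The spaces $Q_0S^{2k}$,
$\Oi_0\Sigma^{2k}MTSO(2d)$ and $\Oi_0\Sigma^{2k}\mathit{tmf}$ have even Morava
$K$-theory at every height. Their $p$-complete Brown--Peterson cohomology is
concentrated in even degrees and is Landweber flat.
\end{cor}

\end{document}
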